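\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\newenvironment{proof}[1][Proof]{\medskip\noindent\textbf{#1.} }{\hfill$\square$\medskip}

\begin{document}

\title{Impulse output stabilization for heat equations:\\ one feedback law for all rates, and its optimal decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a heat equation with a bounded potential, observed on one open set and controlled by impulses on another, once in each period $T$. Phung, Wang and Xu obtained each decay rate $\gamma$ by an output feedback law of norm at most $Ce^{C\gamma}$. We construct a single bounded, time-invariant, memoryless output feedback law under which all solutions decay like $\exp(-\exp(2^{t/(2T)}))$. When neither set is dense, this is optimal, up to a constant in front of $2^{t/(2T)}$, among all linear output feedback laws with bounded gain, including those which depend on time and have memory. The upper and lower bounds also match in their dependence on the gain and on $T$.
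\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded connected open subset of $\mathbb{R}^d$, $d\geq1$, of class $C^2$, and let $V\in L^\infty(\Omega)$ be real. Set $H:=L^2(\Omega)$ and $A:=\Delta-V$, with domain $H^2(\Omega)\cap H^1_0(\Omega)$. Fix $T>0$ and two nonempty open sets $\omega_1,\omega_2\subset\Omega$. We study the closed-loop equation
\begin{equation}\label{loop}
\left\{
\begin{array}{ll}
y'(t)-Ay(t)=0, & t\in(0,\infty)\setminus\mathbb{N}T,\\[2pt]
y(0)\in H,&\\[2pt]
y(nT)=y(nT_-)+1_{\omega_2}\F\big(1_{\omega_1}^*y((n-\tfrac12)T)\big), & n\in\mathbb{N}.
\end{array}\right.
\end{equation}
Here $\mathbb{N}=\{1,2,\dots\}$, $1_\omega$ is extension by zero from $\omega$ to $\Omega$, and its adjoint $1_\omega^*$ is restriction to $\omega$. The feedback law $\F$ is a bounded linear operator from $L^2(\omega_1)$ to $L^2(\omega_2)$, and we call $\|\F\|$ its gain.

Phung, Wang and Xu \cite[Theorem 5.1]{PWX} proved that for each $\gamma>0$ there is a law $\F_\gamma$ such that
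\begin{equation}\label{old}
\|y(t)\|\leq e^{T(\gamma+\|V\|_\infty)}(1+\|\F_\gamma\|)e^{-\gamma t}\|y(0)\|
\quad\text{and}\quad \|\F_\gamma\|\leq Ce^{C\gamma}.
\end{equation}
We show that the gain need not grow with $\gamma$, and that the law need not depend on $\gamma$ at all. We then determine how fast a bounded law can make the solutions decay.

\medskip

The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $H$, and $\|\cdot\|$ is also used for operator norms. The eigenvalues of $-A$ are $\lambda_1\leq\lambda_2\leq\cdots$, and $\{\xi_j\}$ is an associated orthonormal basis. We write
\[
v:=\|V\|_\infty,\qquad \tau:=\frac T2,\qquad \Theta:=1+\frac1T+Tv+v^{2/3}.
\]
The constants $c,C_1,C_2$ depend only on $\Omega,\omega_1,\omega_2$. For the lower bounds we need the hypothesis
\begin{equation}\label{H}
\Omega\setminus\overline{\omega_1}\neq\emptyset\quad\text{and}\quad\Omega\setminus\overline{\omega_2}\neq\emptyset. \tag{H}
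\end{equation}
Some condition of this kind is necessary: if $\omega_1=\omega_2=\Omega$, the law $\F=-e^{\tau A}$ gives $y(T)=0$.

\medskip

Our main result is Theorem \ref{main}. In short, for every $N\geq C_1\Theta$ there is a compact operator $\F$ with $\|\F\|\leq e^N$ such that all solutions of \eqref{loop} satisfy
\begin{equation}\label{triple}
\|y(t)\|\leq e^{2N}\exp\big(-\exp(2^{t/(2T)})\big)\|y(0)\|\quad\text{for all }t\geq0 .
\end{equation}
Moreover, under \eqref{H}, for $N\geq\max\{C_1,C_2\}(\Theta+T)$ and all $n\in\mathbb{N}$,
\begin{equation}\label{two}
\begin{split}
\exp\Big(-\frac1T(C_2TN)^{2^{\lceil n/2\rceil}}\Big)
&\leq\inf_{\|\F\|\leq e^N}\ \sup_{\|y(0)\|=1}\|y((n+\tfrac12)T)\|\\
&\leq\exp\Big(-\frac1T(cTN)^{2^{\lceil n/2\rceil}}\Big).
\end{split}
\end{equation}
One law achieves the upper bound for all $n$ simultaneously. The lower bound remains true for laws which vary in time and use all past observations (Theorem \ref{lower}).

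Two consequences bear directly on \eqref{old}. First, the rate $\gamma$ can be obtained with finite rank and with a gain independent of $\gamma$ (Corollary \ref{rank}). Second, suppose that the constant in front of $e^{-\gamma t}$ is required to be at most $e^{\ell T\gamma}$, where $2h-1<\ell<2h+1$ and $h\in\mathbb{N}$. Then, under \eqref{H}, the logarithm of the least possible gain is exactly of order $\gamma^{2^{-h}}$ as $\gamma\to\infty$ (Corollary \ref{cost}).

\medskip

The idea of the construction is as follows. Shift the potential so that the free evolution $S$ over half a period is a contraction. One period of \eqref{loop} is then the map $(S+F)S$, where $F$ reads on $\omega_1$ and acts on $\omega_2$. We would like to take $F=-S$. To respect the supports, we replace each $\xi_j$ by a function $f_j$ supported in $\omega_2$ on the control side, and by a function $g_j$ supported in $\omega_1$ on the observation side. The errors $f_j-\xi_j$ and $g_j-\xi_j$ can be confined to eigenvalues beyond a multiple of $\lambda_j^2$, at a cost which the dissipation of $\xi_j$ absorbs.

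The control errors move the state to higher frequencies, and the observation errors move it back to lower ones. Together they create cycles, which would in general give nonzero eigenvalues. We remove all these cycles by arranging that
\begin{equation}\label{orth}
\langle g_l-\xi_l,\,S(f_j-\xi_j)\rangle=0\quad\text{for all }j,l\in\mathbb{N}.
\end{equation}
A state can then descend in frequency and afterwards ascend, but it cannot descend again. One of the two phases lasts at least half of the time, which explains $\lceil n/2\rceil$ in \eqref{two}. The main difficulty is to impose the infinitely many bilinear conditions \eqref{orth} at an acceptable cost. For this we extend the spectral inequality to certain spaces which are not spanned by eigenfunctions.

\medskip

We add some comments on related work.

\begin{enumerate}
\item From \cite{PWX} we take the model, the spectral inequality with a potential, and the idea of assembling the law from pairs $(f_j,g_j)$ of minimal norm controls. Lin, Liu and Wang \cite{LLW} adapted the method of \cite{PWX} to sampled-data controls, again with a bound on the gain which is exponential in $\gamma$. Exponential stabilizability by periodic impulse state feedback is characterized in \cite{QWY} and \cite{YY}.

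\item Buffe and Phung \cite{BP} obtained finite time stabilization by impulses; see also \cite{CEMZ} and \cite{ZEO}. There the impulse times accumulate at a finite time, the law changes at every impulse, and it uses the whole state. Finitely many impulses do not give null controllability in general \cite{QW}.

\item For state feedback acting continuously in time, the rate $\gamma$ is reached at cost $e^{C\sqrt\gamma}$ by Xiang \cite{X}, and for non-self-adjoint equations by Xiang, Xiao and Zhang \cite{XXZ}. These laws depend on $\gamma$. We know of no earlier fixed bounded law for \eqref{loop} which gives all decay rates, and of no counterpart of \eqref{two}.

\item Paying for the spectral inequality with dissipation, on increasing frequency scales, is the method of Lebeau and Robbiano \cite{LR}. Condition \eqref{orth} is in the spirit of the orthogonality between left and right eigenvectors used by Kimura \cite{K} for finite-dimensional output feedback. Gaussian estimates are a classical source of lower bounds in the control of heat equations; see \cite{M}.

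\item We do not determine the best constants in \eqref{two}. The term $1/T$ in the threshold $\Theta$ is necessary when $\omega_1$ and $\omega_2$ are at positive distance (Remark \ref{remT}). We do not know whether it is necessary when they overlap.
\end{enumerate}

Section 2 contains the observation estimates. The controls $f_j$ and $g_j$ are built in Section 3. Section 4 gives the lower bound. In Section 5 we define the feedback law and prove the main theorem and its corollaries.

\section{Observation on concentrated subspaces}

In Sections 2--4 we assume \eqref{H}. Fix $\delta>0$ and balls $\omega_i'\subset\Omega$ with $\operatorname{dist}(\omega_i,\omega_i')\geq\delta$, $i=1,2$. Let $\chi_i$ and $\chi_i'$ denote multiplication by the indicator functions of $\omega_i$ and $\omega_i'$, and let $\chi_i^c:=I-\chi_i$.

The operator $L:=vI-A$ has eigenvalues $\mu_j:=\lambda_j+v>0$. Put
\[
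S:=e^{-\tau L},\qquad H_r:=\operatorname{span}\{\xi_j:\mu_j\leq r^2\},\qquad r_*:=1+v^{2/3}.
\]
Let $\Pi_r$ be the orthogonal projection onto $H_r$, and let $\Pi_r^\perp:=I-\Pi_r$.

We use the following spectral inequality. It is \cite[Theorem 2.1(ii)]{PWX}, where it is derived from an estimate of \cite{PWZ}. For $V=0$ it goes back to \cite{LR}, \cite{JL} and \cite{LZ}.

\begin{thm}\label{spec}
For each nonempty open set $\omega\subset\Omega$ there is $C=C(\Omega,\omega)$ such that, for all $\lambda\geq0$ and all real numbers $a_j$,
\[
\sum_{\lambda_j<\lambda}|a_j|^2\leq e^{C(1+v^{2/3}+\sqrt\lambda)}\int_\omega\Big|\sum_{\lambda_j<\lambda}a_j\xi_j\Big|^2dx .
\]
\end{thm}

Taking $\lambda=4r^2$, we find $a\geq3$, independent of $T$ and $V$, such that
\begin{equation}\label{si}
\|\phi\|\leq\tfrac18e^{ar}\|\chi\phi\|\quad\text{for } r\geq r_*,\ \phi\in H_r,\ \chi\in\{\chi_1,\chi_2,\chi_1',\chi_2'\}.
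\end{equation}
Choose $\sigma\in(0,1]$ with $\delta^2/(4\sigma)\geq5a$, and set
\[
b:=\sqrt{5a/\sigma}\geq\sqrt{15},\qquad\kappa:=2b,\qquad E_r:=e^{-\sigma L/r}.
\]

\begin{lem}\label{gauss}
For $r\geq r_*$ and $i=1,2$,
\begin{gather}
\|\chi_i'E_r\chi_i\|\leq e^{-5ar},\qquad \|\Pi_{br}^\perp E_r\|\leq e^{-5ar},\label{leak}\\
\|\chi_i'E_r\phi\|\geq8e^{-(a+1)r}\|\phi\|\quad\text{for }\phi\in H_r.\label{seen}
\end{gather}
\end{lem}

\begin{proof}
The second bound in \eqref{leak} holds because $\sigma b^2=5a$. Inequality \eqref{seen} follows from \eqref{si}, since $\|E_r\phi\|\geq e^{-r}\|\phi\|$ on $H_r$.

The first bound in \eqref{leak} is the Davies--Gaffney estimate \cite{D}, whose proof we recall. Let $u(t)=e^{-tL}\chi_ig$ and $\psi=\theta\operatorname{dist}(\cdot,\omega_i)$, with $\theta>0$. Since $V+v\geq0$,
\[
\frac12\frac{d}{dt}\int_\Omega e^{2\psi}u^2\leq-\int_\Omega e^{2\psi}\big(|\nabla u|^2+2u\nabla\psi\cdot\nabla u\big)\leq\theta^2\int_\Omega e^{2\psi}u^2 .
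\]
Hence $\|\chi_i'u(t)\|\leq e^{\theta^2t-\theta\delta}\|g\|$. The choice $\theta=\delta/(2t)$ gives
\begin{equation}\label{DG}
\|\chi_i'e^{-tL}\chi_i\|\leq e^{-\delta^2/(4t)},
\end{equation}
and we take $t=\sigma/r$.
\end{proof}

We call a finite-dimensional subspace $Y\subset H$ \emph{$r$-concentrated} if
\[
\|\Pi_r^\perp\phi\|\leq e^{-ar}\|\phi\|\quad\text{for all }\phi\in Y.
\]
Such spaces inherit the spectral inequality. The important point is part (iii) below: concentration is preserved if we cut off to $\omega_i$, apply $S$, and add all low modes.

\begin{thm}\label{conc}
Let $r\geq r_*$, let $Y$ be $r$-concentrated, and let $i\in\{1,2\}$.
\begin{description}
\item[$(i)$] For all $\phi\in Y$, $\ \|\phi\|\leq\frac13e^{ar}\|\chi_i\phi\|$.
\item[$(ii)$] For all $g\in\chi_iY$, $\ \|g\|\leq e^{ar}\|\Pi_rg\|$.
\item[$(iii)$] If $q\geq r$ and $\tau q\geq a$, then $H_q+S\chi_iY$ is $\kappa q$-concentrated.
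\end{description}
\end{thm}

\begin{proof}
\step{Step 1: Proof of $(i)$.} We have $\|\Pi_r\phi\|\geq\frac12\|\phi\|$. By \eqref{si},
\[
\|\chi_i\phi\|\geq\|\chi_i\Pi_r\phi\|-\|\Pi_r^\perp\phi\|\geq(4-1)e^{-ar}\|\phi\| .
\]

\step{Step 2: Proof of $(ii)$.} Write $g=\chi_i\phi$ with $\phi\in Y$. By $(i)$,
\[
\|g\|^2=\langle g,\phi\rangle\leq\|\Pi_rg\|\|\phi\|+e^{-ar}\|g\|\|\phi\|
\leq\tfrac13e^{ar}\|\Pi_rg\|\|g\|+\tfrac13\|g\|^2 ,
\]
which gives $(ii)$.

\step{Step 3: Elements of $\chi_iY$ have mass at frequencies between $q$ and $bq$.} Let $g\in\chi_iY$. By $(ii)$ and $q\geq r$, we have $\|\Pi_qg\|\geq e^{-aq}\|g\|$. So \eqref{seen} gives
\[
\|\chi_i'E_q\Pi_qg\|\geq8e^{-3aq}\|g\| .
\]
By \eqref{leak}, both $\|\chi_i'E_qg\|$ and $\|\Pi_{bq}^\perp E_qg\|$ are at most $e^{-5aq}\|g\|$. Since
\[
\chi_i'E_q(\Pi_{bq}-\Pi_q)g=\chi_i'E_qg-\chi_i'E_q\Pi_qg-\chi_i'\Pi_{bq}^\perp E_qg,
\]
we obtain
\begin{equation}\label{spill}
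\|(\Pi_{bq}-\Pi_q)g\|\geq e^{-3aq}\|g\| .
\end{equation}

\step{Step 4: Proof of $(iii)$.} Let $\phi=\phi_0+Sg$ with $\phi_0\in H_q$ and $g\in\chi_iY$. By \eqref{spill},
\[
\|\phi\|\geq\|(\Pi_{bq}-\Pi_q)Sg\|\geq e^{-\tau b^2q^2-3aq}\|g\| .
\]
Using $\kappa=2b$ and $\tau q\geq a$, we get
\[
\|\Pi_{\kappa q}^\perp\phi\|\leq e^{-4\tau b^2q^2}\|g\|\leq e^{3aq-3\tau b^2q^2}\|\phi\|\leq e^{-3a(b^2-1)q}\|\phi\| .
\]
Since $3(b^2-1)\geq2b$, the last factor is at most $e^{-a\kappa q}$.
\end{proof}

\section{Impulse control}

Set
\[
\Lambda:=4a\kappa^2,\qquad c:=\frac1{2\Lambda^2},\qquad C_1:=\frac{\kappa^2}{c}.
\]
Fix $N\geq C_1\Theta$ and put $\rho:=cTN$. Then
\begin{equation}\label{Nbig}
N\geq\Lambda r_*,\qquad N\geq4Tv+8,\qquad\rho\geq\kappa^2\geq60>e^4 .
\end{equation}
Let $r_0:=0$, and for $k\in\mathbb{N}$ define
\[
N_k:=N\rho^{2^{k-1}-1},\qquad r_k:=N_k/\Lambda,\qquad D_k:=\Pi_{r_k}-\Pi_{r_{k-1}} .
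\]
Thus $N_1=N$, and for every $k\in\mathbb{N}$,
\begin{equation}\label{scales}
\tau r_k^2=N_{k+1},\qquad r_{k+1}\geq\kappa^2r_k,\qquad r_k\geq r_*,\qquad\tau r_k\geq\Lambda\rho\geq a .
\end{equation}

The next theorem provides the controls, one frequency block at a time. Its part (iii) is condition \eqref{orth}.

\begin{thm}\label{ctrl}
There are operators $\B_k=\chi_2\B_kD_k$ and $\Ob_k=\chi_1\Ob_kD_k$ on $H$, $k\in\mathbb{N}$, whose errors
\[
P_k:=\B_k-D_k,\qquad Q_k:=\Ob_k-D_k
\]
have the following properties.
\begin{description}
\item[$(i)$] The operators $\B_k,\Ob_k,P_k,Q_k$ have norm at most $e^{N_k/4}$.
\item[$(ii)$] $\Pi_{r_k}P_k=\Pi_{r_k}Q_k=0$.
\item[$(iii)$] $Q_l^*SP_k=0$ for all $k,l\in\mathbb{N}$.
\end{description}
\end{thm}

These operators solve minimal norm problems of the following type.

\begin{lem}\label{min}
Let $r\geq r_*$, let $Y$ be $r$-concentrated, and let $i\in\{1,2\}$. For each $z\in H$ there is a unique $f\in\chi_iY$ with $f-z\perp Y$. It depends linearly on $z$ and satisfies $\|f\|\leq\frac13e^{ar}\|z\|$. It has the least norm among all $f'\in\chi_iH$ with $f'-z\perp Y$.
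\end{lem}

\begin{proof}
By Theorem \ref{conc}$(i)$, $(\phi,\psi)\mapsto\langle\chi_i\phi,\psi\rangle$ is an inner product on $Y$. So there is a unique $\phi\in Y$, linear in $z$, with $\langle\chi_i\phi,\psi\rangle=\langle z,\psi\rangle$ for all $\psi\in Y$. For $f:=\chi_i\phi$ we have
\[
\|f\|^2=\langle z,\phi\rangle\leq\tfrac13e^{ar}\|z\|\|f\| .
\]
Finally, $f'-f$ lies in $\chi_iH$ and is orthogonal to $Y$. Hence it is orthogonal to $f$, and $\|f'\|\geq\|f\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ctrl}]
\step{Step 1: Two interlaced sequences of spaces.} Let $Z_0:=\{0\}$, and for $k\in\mathbb{N}$ let
\begin{equation}\label{YZ}
Y_k:=H_{r_k}+S\chi_1Z_{k-1},\qquad Z_k:=H_{\kappa r_k}+S\chi_2Y_k .
\end{equation}
These spaces are finite-dimensional. By induction, both sequences are increasing.

We claim that $Y_k$ is $\kappa r_k$-concentrated and $Z_k$ is $\kappa^2r_k$-concentrated. The space $Y_1=H_{r_1}$ is $\kappa r_1$-concentrated. If $Y_k$ is $\kappa r_k$-concentrated, Theorem \ref{conc}$(iii)$ with $r=q=\kappa r_k$ gives the claim for $Z_k$. The same theorem with $r=\kappa^2r_k$ and $q=r_{k+1}$ then gives the claim for $Y_{k+1}$. Both applications are allowed by \eqref{scales}.

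\step{Step 2: Proof of $(i)$ and $(ii)$.} By Lemma \ref{min}, we may define $\B_kz\in\chi_2Y_k$ and $\Ob_kz\in\chi_1Z_k$ by
\[
\B_kz-D_kz\perp Y_k,\qquad\Ob_kz-D_kz\perp Z_k .
\]
Both operators have norm at most $\frac13e^{a\kappa^2r_k}=\frac13e^{N_k/4}$, which gives $(i)$. By construction,
\begin{equation}\label{perp}
P_kH\perp Y_k\quad\text{and}\quad Q_kH\perp Z_k .
\end{equation}
Since $Y_k$ and $Z_k$ contain $H_{r_k}$, this gives $(ii)$.

\step{Step 3: Proof of $(iii)$.} The space $H_{r_k}$ is invariant under $S$. So \eqref{YZ} yields
\[
SP_kH\subset S\chi_2Y_k+H_{r_k}\subset Z_k,\qquad SQ_lH\subset S\chi_1Z_l+H_{r_l}\subset Y_{l+1}.
\]
If $l\geq k$, then $SP_kH\subset Z_l$, which is orthogonal to $Q_lH$ by \eqref{perp}. If $l<k$, then $SQ_lH\subset Y_k$, which is orthogonal to $P_kH$. As $S$ is self-adjoint, $Q_l^*SP_k=0$ in both cases.
\end{proof}

\section{Limits of output feedback}

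In this section the law may depend on time and have memory. We replace the last line of \eqref{loop} by
\begin{equation}\label{memory}
y(nT)=y(nT_-)+1_{\omega_2}\sum_{m=1}^n\F_{n,m}\big(1_{\omega_1}^*y((m-\tfrac12)T)\big),\qquad n\in\mathbb{N},
\end{equation}
where the $\F_{n,m}$ are bounded linear operators from $L^2(\omega_1)$ to $L^2(\omega_2)$. Let $\alpha_1$ be the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$, and set $C_2:=\max\{12b^2,\alpha_1\}$.

\begin{thm}\label{lower}
Assume \eqref{H}. Let $N\geq C_2(\Theta+T)$, and suppose that $\sum_{m=1}^n\|\F_{n,m}\|\leq e^N$ for every $n$. Then, for all $n\in\mathbb{N}$ and $t\in[nT,(n+1)T)$,
\[
\sup_{\|y(0)\|=1}\|y(t)\|\geq\exp\Big(-\frac1T(C_2TN)^{2^{\lceil n/2\rceil}}\Big).
\]
\end{thm}

The proof uses a unique continuation estimate for operators. It bounds $S^2\Phi S^2$ from below when $\Phi$ agrees with a smoothing operator $X$ on $(\Omega\setminus\omega_2)\times(\Omega\setminus\omega_1)$.

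\begin{lem}\label{uc}
Let $r\geq r_*$ and $\tau r\geq5a$. Let $X$ and $\Phi$ be operators on $H$ such that $\chi_2^c(\Phi-X)\chi_1^c=0$ and
\[
e^{-r}\leq\|X\|\leq e^r,\qquad\|X-\Pi_rX\Pi_r\|\leq2e^{r-\tau r^2},\qquad\|\Phi\|\leq e^r .
\]
Then $\|S^2\Phi S^2\|\geq\exp(-3b^2Tr^2)$.
\end{lem}

\begin{proof}
Put $\eta:=e^{-3ar}$ and $X':=\Pi_rX\Pi_r$. Note that $e^{r-5ar}\leq\eta$. Hence $\|X-X'\|\leq2\eta$ and $\|X'\|\geq\frac12e^{-r}$.

The operator $X'E_r\chi_1'$ has range in $H_r$, and so does $X'^*$. Applying \eqref{seen} to each of them, and using $a\geq3$, we get
\[
\|\chi_2'E_rX'E_r\chi_1'\|\geq8e^{-(a+1)r}\|\chi_1'E_rX'^*\|\geq64e^{-2(a+1)r}\|X'\|\geq32\eta .
\]
By hypothesis, $\Phi-X=\chi_2(\Phi-X)+\chi_2^c(\Phi-X)\chi_1$. The first bound in \eqref{leak} and its adjoint therefore give
\[
\|\chi_2'E_r(\Phi-X)E_r\chi_1'\|\leq2e^{-5ar}\cdot2e^r\leq4\eta .
\]
It follows that $\|E_r\Phi E_r\|\geq26\eta$. By the second bound in \eqref{leak}, multiplying $E_r\Phi E_r$ by $\Pi_{br}$ on both sides changes it by at most $2\eta$ in norm. Hence $\|\Pi_{br}\Phi\Pi_{br}\|\geq\eta$, and
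\[
\|S^2\Phi S^2\|\geq e^{-2Tb^2r^2}\eta\geq e^{-3b^2Tr^2},
\]
because $3a\leq Tr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
\step{Step 1: The response operators.} Set
\[
F_{n,m}:=e^{-(n-m+1/2)Tv}\,1_{\omega_2}\F_{n,m}1_{\omega_1}^* .
\]
Then $F_{n,m}=\chi_2F_{n,m}\chi_1$ and $\sum_m\|F_{n,m}\|\leq e^N$. Given $m\in\mathbb{N}$ and $z\in H$, define
\[
x_m:=z,\qquad w_k:=Sx_k+\sum_{l=m}^kF_{k,l}x_l,\qquad x_{k+1}:=Sw_k\qquad(k\geq m),
\]
and put $\Psi_{n,m}z:=w_n$ for $n\geq m$. By induction,
\begin{equation}\label{crude}
\|\Psi_{n,m}\|\leq(1+e^N)^{n-m+1}\leq e^{2N(n-m+1)} .
\end{equation}
The function $e^{-vt}y(t)$ follows this recursion with $m=1$ and $z=Sy(0)$. Thus
\begin{equation}\label{resp}
e^{-vt}y(t)=e^{-(t-nT)L}\Psi_{n,1}Sy(0)\quad\text{for }t\in[nT,(n+1)T).
\end{equation}

\step{Step 2: Two support identities.} The controls vanish outside $\omega_2$, so
\begin{equation}\label{left}
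\chi_2^c\Psi_{m,m}=\chi_2^cS,\qquad\chi_2^c\Psi_{n+1,m}=\chi_2^cS^2\Psi_{n,m}.
\end{equation}
If the recursion starts at $m-1$ from some $z$ with $\chi_1z=0$, then $x_{m-1}$ contributes to none of the sums, and $x_m=S^2z$. Hence
\begin{equation}\label{right}
\Psi_{n,m-1}\chi_1^c=\Psi_{n,m}S^2\chi_1^c\qquad(n\geq m\geq2).
\end{equation}
Together, \eqref{left} and \eqref{right} give
\begin{equation}\label{both}
\chi_2^c\big(\Psi_{n+1,m-1}-S^2\Psi_{n,m}S^2\big)\chi_1^c=0\qquad(n\geq m\geq2).
\end{equation}

\step{Step 3: Induction outward from the middle of the time interval.} Fix $n$ and let $h:=\lceil n/2\rceil$. For $1\leq i\leq h$ put
\[
\Phi_i:=\Psi_{n-h+i,\,h+1-i},\qquad X_i:=S^2\Phi_iS^2 .
\]
Then $\Phi_h=\Psi_{n,1}$, and $\|\Phi_i\|\leq e^{4Ni}$ by \eqref{crude}. If $n$ is odd, then $\Phi_1=\Psi_{h,h}$, and we set $X_0:=S$. If $n$ is even, then $\Phi_1=\Psi_{h+1,h}$, and we set $X_0:=S^3$. By \eqref{left} and \eqref{both},
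\[
\chi_2^c(\Phi_{i+1}-X_i)\chi_1^c=0\qquad(0\leq i<h).
\]

Let $M_0:=4N$ and $M_{i+1}:=3b^2TM_i^2$. The assumption on $N$ gives $M_0\geq r_*$ and $\tau M_0\geq5a$. It also gives $M_{i+1}\geq2M_i$, so that $M_i\geq4N(i+1)$. Consequently
\[
\|\Phi_{i+1}\|\leq e^{M_i},\qquad\|X_i\|\leq e^{M_i},\qquad\|X_i-\Pi_{M_i}X_i\Pi_{M_i}\|\leq2e^{M_i-\tau M_i^2}.
\]
Since $\mu_1\leq\alpha_1+2v$, we have $\|X_0\|\geq e^{-3\tau\mu_1}\geq e^{-M_0}$. If $\|X_i\|\geq e^{-M_i}$ and $i<h$, Lemma \ref{uc} with $r=M_i$, $X=X_i$ and $\Phi=\Phi_{i+1}$ gives $\|X_{i+1}\|\geq e^{-M_{i+1}}$. Therefore
\[
\|S^2\Psi_{n,1}S^2\|\geq e^{-M_h},\qquad\text{where}\quad3b^2TM_h=(12b^2TN)^{2^h}.
\]
By \eqref{resp}, the supremum in the theorem is at least $\|S^2\Psi_{n,1}S^2\|$. Since $M_h\leq T^{-1}(C_2TN)^{2^h}$, the proof is complete.
\end{proof}

\section{Main result}

We now allow arbitrary nonempty open sets $\omega_1,\omega_2\subset\Omega$. If \eqref{H} fails, we first replace them by balls compactly contained in them. A law for the smaller sets gives, by restriction and extension by zero, a law for the original sets with the same norm and the same solutions.

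Let $N\geq C_1\Theta$, and let $\B_k,\Ob_k$ be given by Theorem \ref{ctrl}. For $r_{k-1}^2<\mu_j\leq r_k^2$, put
\[
f_j:=1_{\omega_2}^*\B_k\xi_j,\qquad g_j:=1_{\omega_1}^*\Ob_k\xi_j .
\]
The feedback law is
\begin{equation}\label{law}
\F(p):=-\sum_{j=1}^\infty e^{-\lambda_jT/2}\langle g_j,p\rangle_{L^2(\omega_1)}f_j,\qquad p\in L^2(\omega_1),
\end{equation}
where the terms are grouped according to $k$.

\begin{thm}\label{main}
Let $N\geq C_1\Theta$. The series \eqref{law} converges in operator norm, and the following statements hold.
\begin{description}
\item[$(i)$] $\F$ is compact and $\|\F\|\leq e^N$.
\item[$(ii)$] Every solution of \eqref{loop} satisfies, for all $t\geq0$,
\[
\|y(t)\|\leq e^{2N}\exp\big(-\exp(2^{t/(2T)})\big)\|y(0)\| .
\]
In particular, this one law gives every exponential decay rate.
\item[$(iii)$] Every solution of \eqref{loop} satisfies, for all $n\in\mathbb{N}$,
\[
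\|y((n+\tfrac12)T)\|\leq\exp\Big(-\frac1T(cTN)^{2^{\lceil n/2\rceil}}\Big)\|y(0)\| .
\]
\item[$(iv)$] Assume that the original sets satisfy \eqref{H}. Then \eqref{two} holds. Moreover, for every law \eqref{memory} with $\sup_n\sum_m\|\F_{n,m}\|<\infty$ there is $K>0$ such that, for all $t\geq T$,
\[
\sup_{\|y(0)\|=1}\|y(t)\|\geq\exp\big(-\exp(K\,2^{t/(2T)})\big).
\]
\end{description}
\end{thm}

\begin{proof}
\step{Step 1: Convergence and proof of $(i)$.} Define
\[
F:=-\sum_k\B_kS\Ob_k^*,\qquad P:=\sum_kP_kS,\qquad Q:=\sum_kSQ_k^*,\qquad R:=\sum_kP_kSQ_k^* .
\]
By Theorem \ref{ctrl}, the $k$-th term of each series has finite rank and norm at most $e^{N_k/2}\|SD_k\|$. We have $\|SD_1\|\leq1$ and, by \eqref{scales}, $\|SD_k\|\leq e^{-N_k}$ for $k\geq2$. Also $N_k\geq8k$, so $\sum_{k\geq2}e^{-N_k/4}\leq1$. Thus all four series converge in norm, and
\begin{equation}\label{norms}
\|F\|,\ \|P\|,\ \|Q\|,\ \|R\|\ \leq\ 2e^{N/2}.
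\end{equation}
Expanding $F$ in the basis $\{\xi_j\}$ shows that $1_{\omega_2}\F1_{\omega_1}^*=e^{\tau v}F$. With \eqref{Nbig}, this proves $(i)$.

\step{Step 2: The evolution over one period.} Put $G:=S+F$. From \eqref{loop},
\begin{equation}\label{flow}
y(nT+s)=e^{v(nT+s)}e^{-sL}(GS)^ny(0)\qquad(n\geq0,\ 0\leq s<T).
\end{equation}
Since $D_k$ commutes with $S$, $P_k=P_kD_k$ and $Q_k=Q_kD_k$,
\[
\B_kS\Ob_k^*=(D_k+P_k)S(D_k+Q_k^*)=SD_k+P_kS+SQ_k^*+P_kSQ_k^* .
\]
Summing over $k$ gives
\begin{equation}\label{G}
G=-(P+Q+R).
\end{equation}
By Theorem \ref{ctrl}$(iii)$,
\begin{equation}\label{zero}
QSP=QSR=RSP=RSR=0 .
\end{equation}

Let $J_m:=\Pi_{r_m}^\perp H$. These closed subspaces decrease with $m$ and are invariant under $S$. The operators $P_k$ and $Q_k$ have range in $J_k$, by Theorem \ref{ctrl}$(ii)$, and they vanish on $J_m$ when $k\leq m$. Hence
\begin{equation}\label{raise}
\begin{gathered}
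P,\ R,\ Q^*\text{ have range in }J_1,\\
PJ_m\subset J_{m+1}\quad\text{and}\quad Q^*J_m\subset J_{m+1}\quad(m\geq1).
\end{gathered}
\end{equation}

\step{Step 3: The evolution over $n$ periods.} Let $n\in\mathbb{N}$ and $h:=\lceil n/2\rceil$. By \eqref{G}, $(-1)^n(GS)^n$ is the sum of the $3^n$ operators $WS$, where
\[
W=W_1SW_2S\cdots SW_n,\qquad W_1,\dots,W_n\in\{P,Q,R\}.
\]
Suppose that $W\neq0$. By \eqref{zero}, a letter $Q$ or $R$ can only be followed by $Q$. There are two cases.
\begin{itemize}
\item If $W_h\in\{P,R\}$, then $W_1=\dots=W_{h-1}=P$. By \eqref{raise}, $W$ has range in $J_h$. So $\|e^{-sL}WS\|\leq e^{-sr_h^2}\|W\|$.
\item If $W_h=Q$, then $W_h=\dots=W_n=Q$, and these are at least $h$ letters. By \eqref{raise}, $W^*$ has range in $J_h$. So $\|e^{-sL}WS\|\leq\|SW^*\|\leq e^{-\tau r_h^2}\|W\|$.
\end{itemize}
For $0\leq s<T$ we have $\min\{s,\tau\}r_h^2\geq\frac sT\tau r_h^2=\frac sTN_{h+1}$. By \eqref{norms}, $\|W\|\leq(2e^{N/2})^n$. By \eqref{Nbig},
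\[
e^{v(nT+s)}\,3^n(2e^{N/2})^n\leq\big(6e^{2Tv}e^{N/2}\big)^n\leq e^{nN}.
\]
So \eqref{flow} yields
\begin{equation}\label{key}
\|y(nT+s)\|\leq\exp\Big(nN-\frac sTN_{h+1}\Big)\|y(0)\|\qquad(n\in\mathbb{N},\ 0\leq s<T).
\end{equation}

\step{Step 4: Proof of $(iii)$.} Since $\rho^{2^h-1}\geq8^h\geq8h$, we have $nN\leq2hN\leq\frac14N_{h+1}$. Taking $s=T/2$ in \eqref{key}, we get
\begin{equation}\label{half}
\|y((n+\tfrac12)T)\|\leq e^{-N_{h+1}/4}\|y(0)\| .
\end{equation}
As $N_{h+1}=\rho^{2^h}/(cT)$ and $4c\leq1$, this proves $(iii)$.

\step{Step 5: Proof of $(ii)$.} Let $t\in[nT,(n+1)T)$ with $n\geq2$, and put $m:=\lfloor n/2\rfloor=\lceil(n-1)/2\rceil$. The only impulse between the times $(n-\frac12)T$ and $t$ is determined by $y((n-\frac12)T)$. So \eqref{half} gives
\begin{equation}\label{all}
\|y(t)\|\leq e^{3Tv/2}(1+e^N)\|y((n-\tfrac12)T)\|\leq e^{2N-N_{m+1}/4}\|y(0)\| .
\end{equation}
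Since $N\geq4$, $\rho\geq e^4$ and $t<2(m+1)T$,
\[
\tfrac14N_{m+1}\geq\rho^{2^{m-1}}\geq\exp(2^{m+1})\geq\exp(2^{t/(2T)}).
\]
This proves $(ii)$ for $t\geq2T$. For $t<2T$ we have $\|y(t)\|\leq e^N\|y(0)\|$, by \eqref{flow} and \eqref{key}. For such $t$ we also have $\exp(2^{t/(2T)})\leq e^2\leq N$, and $(ii)$ follows.

\step{Step 6: Proof of $(iv)$.} The bounds \eqref{two} follow from $(i)$, $(iii)$ and Theorem \ref{lower}. The last assertion follows from Theorem \ref{lower} with $N$ large enough, because $2^{\lceil n/2\rceil}\leq2\cdot2^{t/(2T)}$ for $t\geq nT$.
\end{proof}

We return to the problem of a prescribed rate $\gamma$. In the two corollaries, $T$ and $V$ are fixed, and the constants may depend on them. The case $h=1$ of the first corollary replaces the gain $Ce^{C\gamma}$ in \eqref{old} by $e^{K\sqrt\gamma}$, with the constant $e^{T\gamma+K\sqrt\gamma}$ in front of $e^{-\gamma t}$.

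\begin{cor}\label{cost}
Let $h\in\mathbb{N}$.
\begin{description}
\item[$(i)$] There is $K>0$ such that for every $\gamma\geq1$ there is a law $\F_\gamma$ with $\|\F_\gamma\|\leq\exp(K\gamma^{2^{-h}})$ and
\[
\|y(t)\|\leq\exp\big((2h-1)T\gamma+K\gamma^{2^{-h}}\big)e^{-\gamma t}\|y(0)\|\quad\text{for all }t\geq0 .
\]
\item[$(ii)$] Assume \eqref{H}, and let $\ell<2h+1$. There is $K'>0$ such that, for all large $\gamma$, every law $\F$ which ensures $\|y(t)\|\leq e^{\ell T\gamma}e^{-\gamma t}\|y(0)\|$ for all $t\geq0$ satisfies $\|\F\|\geq\exp(K'\gamma^{2^{-h}})$.
\end{description}
\end{cor}

\begin{proof}
$(i)$ Use the law \eqref{law} with $N=K_0\gamma^{2^{-h}}$. Here $K_0\geq C_1\Theta$ is chosen so large that
\[
N_{h+1}=(cT)^{2^h-1}K_0^{2^h}\gamma\geq12T\gamma .
\]
Let $t_0:=(2h-1)T$. We claim that $\|y(t)\|\leq e^{2hN}e^{-\gamma(t-t_0)}\|y(0)\|$ for all $t\geq0$, which is $(i)$ with $K=2hK_0$. For $t<2hT$ this follows from \eqref{flow} and \eqref{key}. For $t\geq2hT$ it follows from \eqref{all}. Indeed, in that case $m\geq h$, and
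\[
\gamma(t-t_0)\leq(2(m-h)+3)T\gamma\leq3\cdot2^{m-h}T\gamma\leq\tfrac14\,2^{m-h}N_{h+1}\leq\tfrac14N_{m+1}.
\]

$(ii)$ Fix $t$ with $\max\{\ell,2h\}T<t<(2h+1)T$. Apply Theorem \ref{lower} with $n=2h$ and $N=\max\{\ln\|\F\|,C_2(\Theta+T)\}$. It gives $(C_2TN)^{2^h}\geq T(t-\ell T)\gamma$. For large $\gamma$ this forces $N=\ln\|\F\|$, and $(ii)$ follows.
\end{proof}

\begin{cor}\label{rank}
Fix $N\geq C_1\Theta$. For every large $\gamma$, a partial sum $\F_\gamma$ of \eqref{law} with $O\big((\gamma\ln\ln\gamma)^{d/2}\big)$ terms satisfies $\|\F_\gamma\|\leq e^N$ and gives, for some $C_\gamma$,
\[
\|y(t)\|\leq C_\gamma e^{-\gamma t}\|y(0)\|\quad\text{for all }t\geq0 .
\]
\end{cor}

\begin{proof}
Let $n:=\lceil2\log_2\ln\gamma\rceil+2$ and $r^2:=16n\gamma$. Take $\gamma$ so large that $r\geq r_1$. Keep in \eqref{law} the terms with $\mu_j\leq r^2$. By Weyl's law there are $O(r^d)$ of them.

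This replaces $F$ by $F':=-\sum_k\B_kS\Pi_r\Ob_k^*$. As in Step 1 above, $\|F'\|\leq2e^{N/2}$, so $\|\F_\gamma\|\leq e^N$. We have $D_1\Pi_r^\perp=0$, and for $k\geq2$,
\[
\|SD_k\Pi_r^\perp\|\leq\min\{e^{-N_k},e^{-\tau r^2}\}\leq e^{-3N_k/4}e^{-\tau r^2/4}.
\]
Hence $\|F-F'\|\leq e^{-\tau r^2/4}=e^{-2nT\gamma}$.

The period maps $U:=e^{Tv}(S+F)S$ and $U':=e^{Tv}(S+F')S$ have norm at most $e^N$, and $\|U-U'\|\leq e^{N-2nT\gamma}$. Since $\exp(2^{n/2})\geq\gamma^2$, Theorem \ref{main}$(ii)$ gives $\|U^n\|\leq e^{2N-\gamma^2}$. Therefore
\[
\|U'^n\|\leq e^{2N-\gamma^2}+ne^{nN-2nT\gamma}\leq e^{-nT\gamma}
\]
for large $\gamma$. Iterating this bound proves the corollary.
\end{proof}

\begin{rem}\label{remT}\rm
The bound $e^{C/T}$ for the gain has the right order as $T\to0$ when $\delta_0:=\operatorname{dist}(\omega_1,\omega_2)>0$. Fix $V$, let $T\leq1$, and suppose that a law $\F$ gives every exponential rate. Put $F:=e^{-\tau v}1_{\omega_2}\F1_{\omega_1}^*$. The trace class operator $S^2+FS$ has spectral radius zero. By Lidskii's theorem \cite[Chapter 3]{S}, its trace vanishes, that is,
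\[
\operatorname{tr}S^2=-\operatorname{tr}(F\chi_1S\chi_2).
\]
The $j$-th singular value of $\chi_1S\chi_2$ is at most $e^{-T\mu_j/2}$. By the proof of \eqref{DG}, it is also at most $e^{-\delta_0^2/(2T)}$. Taking the geometric mean of these two bounds and using Weyl's law, we obtain
\[
e^{-T\mu_1}\leq\|F\|\,e^{-\delta_0^2/(4T)}\sum_je^{-T\mu_j/4}\leq C\|\F\|\,T^{-d/2}e^{-\delta_0^2/(4T)},
\]
with $C$ independent of $T$. So $\|\F\|\geq C^{-1}e^{-\mu_1}T^{d/2}e^{\delta_0^2/(4T)}$.
\end{rem}

\begin{rem}\rm
The factor $\frac12$ in $\lceil n/2\rceil$ comes from having both a local observation and a local control. Suppose that $\omega_1=\Omega$ and that $\omega_2$ is not dense. Then \eqref{two} holds with $n$ in place of $\lceil n/2\rceil$. To see this, use a fixed ball in place of $\omega_1$ in Sections 2 and 3 and in Lemma \ref{uc}.

For the upper bound, keep $\B_k$ and replace $\Ob_k$ by $D_k$. Then $Q=R=0$. The only nonzero product in Step 3 of the proof of Theorem \ref{main} is $PS\cdots SP$, and its range lies in $J_n$. So \eqref{key} and \eqref{half} hold with $h=n$.

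For the lower bound, \eqref{left} remains valid. It allows us to apply Lemma \ref{uc} successively for $i=0,\dots,n-1$, with $r=M_i$, $\Phi=\Psi_{i+1,1}S^2$ and $X=S^2\Psi_{i,1}S^2$, where $X=S^3$ for $i=0$. This gives $\|S^2\Psi_{n,1}S^2\|\geq e^{-M_n}$.
\end{rem}

\end{document}
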